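\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{fullpage}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\StSh}{StSh}
\DeclareMathOperator{\OrientSh}{OrientSh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Int}{Int}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof that oriented shadowing\\ does not imply standard shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Tikhomirov's theorem that some vector field on $S^2\times S^2$ has the oriented shadowing property but not the standard one. Our field is of class $C^\infty$. It is obtained from the product of two north--south flows by inserting countably many rest points. The argument extends to every closed manifold of dimension at least two.
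\end{abstract}
\textbf{keywords:} shadowing, vector field, reparametrization, rest point, trapping region.

\section{Introduction}

Shadowing theory studies when an approximate trajectory of a dynamical system stays close to an exact one for all time; general references are \cite{Palm, PilBook}. For a flow, the exact trajectory has to be allowed a change of time. Admitting every increasing change of time gives the oriented shadowing property, and admitting only those with slopes close to $1$ gives the standard shadowing property. Structurally stable vector fields have both \cite{PilFlow}.

Komuro \cite{Kom} showed that the two properties coincide in the absence of rest points, and asked whether they can differ. Tikhomirov \cite{Tikh} answered with a $C^1$ vector field on $S^2\times S^2$. It has two saddles joined by a nontransverse connection, and the trajectories near them spiral at a logarithmic rate. His proof needs estimates of rotation angles and an intersection lemma for cylinders over spirals. It also takes from \cite{PilTikh} a reduction to special pseudotrajectories, which rests on shadowing for structurally stable flows.

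Murakami \cite{Mur1, Mur2} extended Komuro's equivalence to certain flows with finitely many rest points. Recently Jain, Oprocha and Rego \cite{JOR} constructed $C^\infty$ counterexamples on all closed oriented surfaces, and proved a density result for them. They multiply a Morse--Smale field by a function vanishing at two sequences of points whose limits lie on one trajectory, so that nearby trajectories have very different crossing times. This is the closest earlier work, and \emph{the mechanism of our example is theirs}. Their construction requires careful control of parameters, to separate the crossing times while keeping the multiplier smooth. They establish oriented shadowing by comparing jumps with forward displacement and following the itinerary of a pseudotrajectory among the rest points.

Here we prove Tikhomirov's theorem without this quantitative work. Two observations replace it.
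\begin{itemize}
\item For the field $v\mapsto -v$, the closed $\eta$-neighborhood of a segment $[0,x]$ is a trapping region. If countably many rest points are inserted, this remains true for all but countably many $\eta$. This one fact keeps a pseudotrajectory near a ray and makes it almost monotone along the ray, whatever rest points it meets.
\item The multiplier need not be designed. One can take any smooth nonnegative function vanishing at the first sequence and its limit, and only afterwards place the second sequence on rays whose crossing times are far apart.
\end{itemize}
The use of trapping regions to control pseudotrajectories is classical \cite{Con}, and taking limits that are broken trajectories is familiar from Morse theory. As in \cite{PilTikh, Tikh}, we treat separately the pseudotrajectories that avoid the exceptional part of the phase space.

Section \ref{secDef} contains the definitions and the results, and Section \ref{secAux} states two lemmas. The vector field is constructed in Section \ref{secConstr}. We verify oriented shadowing in Section \ref{secOr} and disprove standard shadowing in Section \ref{secSt}. The Appendix proves the lemmas and treats other manifolds.

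\section{Definitions and main results}\label{secDef}

Let $X$ be a $C^1$ vector field with flow $\phi$ on a closed Riemannian manifold $M$. A map $g:\RR\to M$, possibly discontinuous, is a \emph{$d$-pseudotrajectory} if
$$
\dist\bigl(g(t+\tau),\phi(\tau,g(t))\bigr)<d \qquad\text{for all } t\in\RR,\ |\tau|<1 .
$$
In this case every time shift of $g$ is also a $d$-pseudotrajectory, and $t\mapsto g(-t)$ is a $d$-pseudotrajectory of $-X$.

Let $\Rep$ be the set of increasing homeomorphisms of $\RR$. Let $\Rep(\ep)$ consist of those $h\in\Rep$ for which
$$
\left|\frac{h(t_1)-h(t_2)}{t_1-t_2}-1\right|<\ep \qquad\text{whenever } t_1\ne t_2 .
$$
We write $X\in\OrientSh$ (the \emph{oriented shadowing property}) if for each $\ep>0$ there is $d>0$ such that every $d$-pseudotrajectory $g$ satisfies
\begin{equation}\label{eqSh}
\dist\bigl(g(t),\phi(h(t),x)\bigr)<\ep,\qquad t\in\RR,
\end{equation}
for some $x\in M$ and $h\in\Rep$. We write $X\in\StSh$ (the \emph{standard shadowing property}) if the same holds with $h\in\Rep(\ep)$. Since $M$ is compact, neither property depends on the metric.

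Our main result is the theorem of \cite{Tikh}, with $C^\infty$ in place of $C^1$.

\begin{thm}\label{thmMain}
On $M=S^2\times S^2$ there is a $C^\infty$ vector field $X\in\OrientSh\setminus\StSh$.
\end{thm}

The proof uses no earlier result on shadowing. Combined with classical facts about Morse--Smale fields, it also gives the following.

\begin{thm}\label{thmAll}
On every closed manifold of dimension at least $2$ there is a $C^\infty$ vector field $X\in\OrientSh\setminus\StSh$.
\end{thm}

\begin{remark}
Our field has infinitely many rest points, whereas the field in \cite{Tikh} has finitely many. On surfaces, no counterexample can have a nonwandering set made of finitely many rest points and closed trajectories \cite{Mur2}.
\end{remark}

\section{Auxiliary statements}\label{secAux}

Call $(g_k)$ a \emph{fine sequence} if $g_k$ is a $d_k$-pseudotrajectory and $d_k\to0$. By continuity of the flow, a fine sequence has the following property:
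\begin{equation}\label{eqLoc}
\text{if } g_k(t_k)\to x, \text{ then } g_k(t_k+t)\to\phi(t,x) \text{ uniformly for bounded } t.
\end{equation}
For sequences of maps $\RR\to M$, write $g_k\approx \tilde g_k$ if $\sup_t\dist(g_k(t),\tilde g_k(t))\to0$. Say that $(g_k)$ is \emph{shadowed} if $g_k\approx\phi(h_k(\cdot),x_k)$ for some $x_k\in M$ and $h_k\in\Rep$.

If $X\notin\OrientSh$, then for some $\ep$ there is a fine sequence no term of which satisfies \eqref{eqSh}. So to prove that $X\in\OrientSh$, it suffices to find a shadowed subsequence in every fine sequence.

\begin{lem}\label{lemSeg}
Suppose that a chart identifies an open set $U\subset M$ with $\RR^m$, and that $X(v)=-f(v)v$ in this chart, where $f\ge0$ is smooth and has at most countably many zeros. Let $(g_k)$ be a fine sequence with $g_k(t_k)\to x\in U$, and let $I\subset U$ be the straight segment from $0$ to $x$. Then
$$
\sup_{t\ge t_k}\dist(g_k(t),I)\to0 .
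$$
\end{lem}

Now let $M=S^2\times S^2$ with the product metric, where $S^2=\CC\cup\{\infty\}$. Let $Y$ be the smooth vector field generating the flow
$$
\psi(t,(z,w))=(e^tz,e^tw).
$$
It has a source $u=(0,0)$ and a sink $s=(\infty,\infty)$. In the chart $U_u=\CC^2$ we have $Y(v)=v$. In the chart $U_s=(S^2\setminus\{0\})^2$, with coordinates $(1/z,1/w)$, we have $Y(v)=-v$.

\begin{lem}\label{lemY}
Every fine sequence of $Y$ has a subsequence such that $g_k\approx\psi(\cdot,x_k)$ for some points $x_k\in M$.
\end{lem}

Both lemmas are proved in the Appendix.

\section{Construction of the vector field}\label{secConstr}

From now on, scalar multiples and the Euclidean norm $|\cdot|$ refer to the chart $U_u$. Put
$$
C=\{c=(z,w):\ |c|=1,\ |z|\ge1/2,\ |w|\ge1/2\},\qquad K=\{rc:\ 1\le r\le5,\ c\in C\},
$$
and fix a point $c_*$ in the interior $\Int C$ of $C$ relative to the unit sphere. We construct a field $X$ with the following properties.

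\begin{enumerate}
\item[\textbf{(F1)}] $X=fY$, where $f\ge0$ is a $C^\infty$ function on $M$ equal to $1$ outside $K$.
\item[\textbf{(F2)}] The zeros of $f$ are
$$
q=2c_*,\qquad q_n=2a_n,\qquad p=4c_*,\qquad p_n=4b_n\qquad(n\ge1),
$$
where $c_*,a_1,b_1,a_2,b_2,\dots$ are distinct points of $C$, and $a_n,b_n\to c_*$.
\item[\textbf{(F3)}] The time $T_n$ that $X$ takes to carry $3a_n$ to $5a_n$ satisfies $T_{n+1}\ge3T_n$.
\end{enumerate}

Recall that a compact subset of an open set $V$ is the zero set of some smooth nonnegative function equal to $1$ outside $V$.

Take any distinct points $b_n\in\Int C\setminus\{c_*\}$ tending to $c_*$. Let $f_p\ge0$ be a smooth function with zero set $\{p,p_1,p_2,\dots\}$, equal to $1$ outside $\{rc: 3<r<5,\ c\in\Int C\}$. For $c\in \Int C\setminus\{c_*,b_1,b_2,\dots\}$, the field $f_pY$ carries $3c$ to $5c$ in a finite time $T(c)$. The trajectory of $3c_*$ never gets past $p$, so continuous dependence on the initial point gives $T(c)\to\infty$ as $c\to c_*$. We can therefore choose points $a_n\to c_*$ in the domain of $T$, one after another, so that $T(a_{n+1})\ge3T(a_n)$.

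Finally, let $f_q\ge0$ be a smooth function with zero set $\{q,q_1,q_2,\dots\}$, equal to $1$ outside $\{rc:1<r<3,\ c\in\Int C\}$. Then $X=f_pf_qY$ satisfies (F1)--(F3), with $T_n=T(a_n)$. Denote its flow by $\phi$.

\begin{thm}\label{thmOr}
$X\in\OrientSh$.
\end{thm}

\begin{thm}\label{thmSt}
$X\notin\StSh$.
\end{thm}

Together these two statements give Theorem \ref{thmMain}.

\section{Oriented shadowing property}\label{secOr}

For $c\in C$, parametrize the closure $\Gamma_c\subset M$ of the ray through $c$ by
$$
\gamma_c(\theta)=(\tan\theta)\,c\quad (0\le\theta<\pi/2),\qquad \gamma_c(\pi/2)=s .
$$
The map $(c,\theta)\mapsto\gamma_c(\theta)$ is continuous on $C\times[0,\pi/2]$, hence uniformly continuous, and each $\gamma_c$ is injective. The arc $\Gamma_c$ contains finitely many rest points of $X$. The open arcs between consecutive ones are trajectories, along which $\theta$ increases. For $\theta>0$, the arc $\gamma_c([\theta,\pi/2])$ is a straight segment in the chart $U_s$.

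\begin{proposition}\label{propArc}
Every fine sequence of $X$ has a subsequence that either is shadowed or satisfies $g_k\approx\gamma_c\circ H_k$. Here $c\in C$, the $H_k$ are increasing homeomorphisms of $\RR$ onto a fixed interval $(\alpha,\beta)\subset[0,\pi/2]$, and $\gamma_c(\alpha)$, $\gamma_c(\beta)$ are rest points.
\end{proposition}

\begin{proposition}\label{propTraj}
If $\alpha<\beta$ and $\gamma_c(\alpha)$, $\gamma_c(\beta)$ are rest points, then there are $c_k\to c$ in $C$ such that each arc $\gamma_{c_k}((\alpha,\beta))$ is a single trajectory of $X$.
\end{proposition}

These propositions imply Theorem \ref{thmOr}. Indeed, in the second alternative of Proposition \ref{propArc}, uniform continuity gives $g_k\approx\gamma_{c_k}\circ H_k$. The map $\gamma_{c_k}\circ H_k$ is a homeomorphism of $\RR$ onto a trajectory and respects its direction. So it equals $\phi(h_k(\cdot),x_k)$ for some $x_k\in M$ and $h_k\in\Rep$.

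\begin{proof}[Proof of Proposition \ref{propArc}]
There are two cases.

\medskip
\emph{Case 1: $\dist(g_k(\RR),K)\ge\delta>0$ along a subsequence.} Once $d_k<\delta$, the points $\phi(\tau,g_k(t))$ with $|\tau|<1$ lie outside $K$, where $X=Y$. Thus $g_k$ is a $d_k$-pseudotrajectory of $Y$. By Lemma \ref{lemY}, a subsequence is shadowed by trajectories of $Y$. For large $k$ these miss $K$, so they are trajectories of $X$.

\medskip
\emph{Case 2: $\dist(g_k(\RR),K)\to0$.} After shifting time and passing to a subsequence, $g_k(0)$ converges to a point of $K$. This point lies in $U_u\cap U_s$ and on some arc $\Gamma_c$. Apply Lemma \ref{lemSeg} to $X$ in $U_s$ for $t\ge0$, and to $-X$ in $U_u$ for $t\le0$. We get $\sup_t\dist(g_k(t),\Gamma_c)\to0$. Hence there are functions $\theta_k:\RR\to[0,\pi/2]$ with
\begin{equation}\label{eqTheta}
g_k\approx\gamma_c\circ\theta_k .
\end{equation}
Passing to a subsequence again, let $\inf\theta_k\to\alpha$ and $\sup\theta_k\to\beta$.

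The point $x=\gamma_c(\beta)$ is a rest point. Otherwise $\phi(1,x)=\gamma_c(\beta')$ with $\beta'>\beta$. Choosing $t_k$ with $\theta_k(t_k)\to\beta$, we would get $\theta_k(t_k+1)\to\beta'$ from \eqref{eqLoc} and \eqref{eqTheta}, contrary to the definition of $\beta$. In the same way, $\gamma_c(\alpha)$ is a rest point. If $\alpha=\beta$, this rest point shadows the sequence, so assume that $\alpha<\beta$.

Next, the functions $\theta_k$ are almost increasing:
$$
\omega_k:=\sup\{\theta_k(t)-\theta_k(t'):\ t\le t'+d_k\}\to0 .
$$
If not, then along a subsequence there are times $t_k\le t_k'+d_k$ with $\theta_k(t_k)\to\theta$ and $\theta_k(t'_k)\to\theta'<\theta$. Then $g_k(t_k)\to\gamma_c(\theta)\in U_s$, while $g_k(t_k'+d_k)\to\gamma_c(\theta')$ by \eqref{eqLoc}. The last point is not on the segment $\gamma_c([\theta,\pi/2])$, which contradicts Lemma \ref{lemSeg}.

It remains to replace $\theta_k$ by a homeomorphism. The function $\mu_k(t)=\sup_{\tau\le t}\theta_k(\tau)$ is nondecreasing, and $\theta_k(t)\le\mu_k(\tau)\le\theta_k(t)+\omega_k$ for $\tau\in[t,t+d_k]$. Therefore
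$$
G_k(t)=\frac1{d_k}\int_t^{t+d_k}\mu_k(\tau)\,d\tau+d_k\tanh t
$$
is continuous and strictly increasing, and $|G_k-\theta_k|\le\omega_k+d_k$. Its image is an open interval whose endpoints tend to $\alpha$ and $\beta$. Let $H_k$ be $G_k$ followed by the increasing affine map of this interval onto $(\alpha,\beta)$. Then $\sup|H_k-\theta_k|\to0$, and \eqref{eqTheta} gives $g_k\approx\gamma_c\circ H_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propTraj}]
If the open arc $\gamma_c((\alpha,\beta))$ contains no rest point, take $c_k=c$. If it runs from $u$ to $s$, take any $c_k\to c$ outside the countable set $\{c_*,a_1,b_1,a_2,b_2,\dots\}$. In the remaining case $\Gamma_c$ contains two zeros of $f$. So $c=c_*$ by (F2), and the arc runs either from $u$ to $p$ or from $q$ to $s$. Take $c_k=b_k$ or $c_k=a_k$, respectively.
\end{proof}

\section{Standard shadowing property}\label{secSt}

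We prove Theorem \ref{thmSt} using pseudotrajectories that leave $q$ and then take time $2T_n$ to get past $p$:
$$
g_n(t)=
\begin{cases}
\phi(t,3c_*), & t\le T_n,\\
\phi(t-2T_n,5c_*), & t>T_n .
\end{cases}
$$
Both $\phi(t,3c_*)$ and $\phi(-t,5c_*)$ tend to $p$ as $t\to+\infty$, and $T_n\to\infty$. Hence $(g_n)$ is a fine sequence.

Fix $\ep\in(0,1/4)$ so small that $|v|\le5$ and $\dist(v,v')<\ep$ imply $v'\in U_u$ and $|v-v'|<1/2$. Suppose that $X\in\StSh$. Then for each large $n$ there are $x\in M$ and $h\in\Rep(\ep)$ such that \eqref{eqSh} holds for $g_n$. The curve $y(t)=\phi(h(t),x)$ lies on a ray and satisfies
$$
|y(t)|>\tfrac32\quad(t\le0),\qquad \bigl||y(0)|-3\bigr|<\tfrac12,\qquad \bigl||y(2T_n)|-5\bigr|<\tfrac12 .
$$
As $t\to-\infty$, it therefore converges to a rest point with norm between $3/2$ and $7/2$, that is, to $q$ or to some $q_j$. The trajectory leaving $q$ ends at $p$ and never reaches norm $9/2$. So $y$ lies on the trajectory leaving some $q_j$, which goes from $3a_j$ to $5a_j$ in time $T_j$.

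The speed of $X$ is bounded away from zero on the compact shells $\bigl||v|-3\bigr|\le1/2$ and $\bigl||v|-5\bigr|\le1/2$. Hence there is a constant $L$, independent of $n$ and $j$, such that
$$
|h(2T_n)-h(0)-T_j|\le L .
$$
On the other hand, $h\in\Rep(\ep)$ gives $\frac32T_n<h(2T_n)-h(0)<\frac52T_n$. As soon as $T_n>2L$, we obtain $T_n<T_j<3T_n$. By (F3), no such $j$ exists. Thus $X\notin\StSh$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lemSeg}}

Let $\rho(v)$ be the Euclidean distance from $v\in\RR^m$ to $I$. For $0\le\lambda\le1$ we have $\lambda I\subset I$, so $\rho(\lambda v)\le\lambda\rho(v)$. Take $\eta>0$ outside the countable set $\rho(f^{-1}(0))$, and consider the compact set $A=\{\rho\le\eta\}$.

For $v\in A$ and $t>0$ we have $\phi(t,v)=\lambda v$ with $0<\lambda\le1$. If $\rho(v)=\eta$, then $v$ is not a rest point, so $\lambda<1$. In all cases $\rho(\phi(t,v))<\eta$. Thus $\phi(t,A)\subset\Int A$ for $t>0$.

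For large $k$, the point $g_k(t_k)$ lies in $A$, and so does the $d_k$-neighborhood of the compact set $\phi(1/2,A)$. By induction, $g_k(t_k+j/2)\in A$ for all integers $j\ge0$. Hence $\dist(g_k(t),A)<d_k$ for all $t\ge t_k$. Since $\eta$ can be taken arbitrarily small, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lemY}}

The statement involves no reparametrization, so we may treat the two coordinates separately. Let $(g_k)$ be a fine sequence for the flow $e^tz$ on $S^2$.

Suppose first that $\sup_t\dist(g_k(t),\{0,\infty\})\to0$. The poles are rest points, so $\dist(g_k(t),g_k(t+\tau))\to0$ uniformly in $t\in\RR$ and $|\tau|<1$. For large $k$, the pole nearest to $g_k(t)$ is then independent of $t$, and we take it as $x_k$.

Otherwise $g_k(t_k)\to z\notin\{0,\infty\}$ along a subsequence. Fix $T>0$. By \eqref{eqLoc}, $g_k(t_k+t)\to e^tz$ uniformly for $|t|\le T$. By Lemma \ref{lemSeg} with $f\equiv1$, the points $g_k(t_k+t)$ with $t\ge T$ uniformly approach the radial arc from $e^Tz$ to $\infty$. Likewise, those with $t\le -T$ uniformly approach the arc from $0$ to $e^{-T}z$. These arcs contain the corresponding points $e^tz$, and their diameters tend to $0$ as $T\to\infty$. Hence $g_k(t_k+t)\to e^tz$ uniformly on $\RR$, and we take $x_k=e^{-t_k}z$. \qed

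\subsection{Proof of Theorem \ref{thmAll}}

Let $M$ be closed, of dimension $m\ge2$. We use three classical results.
\begin{itemize}
\item $M$ carries a smooth gradient-like Morse--Smale field $Y$ which, near each rest point, has the form $Y(x,y)=(x,-y)$ in suitable coordinates $(x,y)\in\RR^i\times\RR^{m-i}$ (\cite{Smale}; see also \cite[Chapter 2]{AD}).
\item Morse--Smale fields are structurally stable \cite{PS}.
\item Structurally stable fields belong to $\StSh$ \cite{PilFlow}.
\end{itemize}
In particular, every fine sequence of $Y$ is shadowed. This replaces Lemma \ref{lemY}.

The basins of the sinks have dense union, because the other stable manifolds have positive codimension. So the basin $U_u$ of some source $u$ meets the basin $U_s$ of some sink $s$. Extending the local coordinates along the flow, we identify each basin with $\RR^m$, so that $Y(v)=v$ in $U_u$ and $Y(v)=-v$ in $U_s$.

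Let $C$ be a small closed cap of the unit sphere of $U_u$ contained in $U_s$. Since $m\ge2$, the complement of any countable set is dense in $C$. If $c\in C$ has coordinate $\hat c$ in $U_s$, then $rc$ has coordinate $\hat c/r$. Thus the arcs $\gamma_c$ have all the properties listed at the start of Section \ref{secOr}, and Sections \ref{secConstr}--\ref{secSt} apply without further change. \qed

\end{document}
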